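\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\se}{\mathfrak{se}}
\newcommand{\addN}{\operatorname{add}(\mathcal{N})}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{Gross spaces and small continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Gross space is an infinite-dimensional symmetric bilinear space in which the orthogonal complement of every infinite-dimensional subspace has smaller dimension than the whole space. Such spaces exist over every uncountable field, while Shelah found a model with $2^{\aleph_0}=\aleph_3$ in which there are none over any countable field. We prove that $\aleph_3$ cannot be lowered: if $\dd\le\aleph_2$, and in particular if $2^{\aleph_0}\le\aleph_2$, then there is a Gross space over every infinite field. As an application, the same hypothesis gives an uncountable torsion-free nilpotent group of class $2$ in which all subgroups of infinite rank have small centralizers.
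\end{abstract}

\maketitle

\section{Introduction}

An infinite-dimensional vector space $E$ with a symmetric bilinear form is a \emph{Gross space} if $\dim U^\perp<\dim E$ for every infinite-dimensional subspace $U$. These spaces were introduced by Gross and Ogg \cite{GO}, who constructed them over all uncountable fields. Over countable fields their existence is a set-theoretic matter. Baur and Gross \cite{BG} obtained them from the Continuum Hypothesis. Baumgartner and Spinas \cite{BSp} showed that $\bb=\aleph_1$ is enough for certain infinite fields, and Shelah and Spinas \cite{SS} extended this to all infinite fields. Brendle \cite{Br} connected the subject with the theory of evasion and prediction initiated by Blass \cite{Bl}.

For some time the main question was whether there can be no Gross space at all, in any dimension and over any countable field (see \cite[Sections 0 and 3]{SS}). For finite fields, Shelah and Spinas \cite[Section 3, Theorem 2]{SS} ruled out all dimensions in a model of $2^{\aleph_0}=\aleph_2$. To deal with infinite fields as well, Shelah \cite{Sh} devised a new kind of iteration, of length $\omega_3$, and in the resulting model $2^{\aleph_0}=\aleph_3$. This leaves the question whether the same can be achieved with $2^{\aleph_0}=\aleph_2$, for instance by a countable support iteration. We show that it cannot.

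\begin{theorem}\label{thm: main}
If $\dd\le\aleph_2$, then there is a Gross space over every infinite field.
\end{theorem}

By the two models just mentioned, neither the bound $\aleph_2$ nor the restriction to infinite fields can be relaxed. So $\aleph_3$ is the least possible value of the continuum in a universe with no Gross spaces over countable fields.

The proof splits according to the value of the Specker--Eda number $\se$ (see Fact \ref{fac: se}), which satisfies $\aleph_1\le\se\le\bb\le\dd$. A large value of $\se$ is what is normally used to destroy Gross spaces of small dimension. In Theorem \ref{thm: large} we turn it into a means of building one of larger dimension: if $\se=\dd$, or if $\addN=\bb$, then there is a Gross space of dimension $\bb$ over every countably infinite field. The theorem of Shelah and Spinas for $\bb=\aleph_1$ is a special case. In Theorem \ref{thm: small} we treat the opposite extreme $\se=\aleph_1$, which holds for example in the Laver and Mathias models, where $\bb=\aleph_2$. There we obtain a Gross space of dimension $\aleph_1$. This also identifies, for countably infinite fields, a cardinal invariant of the kind asked for in the introduction of \cite{Br}. When $\dd\le\aleph_2$, these two cases exhaust all possibilities.

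In both constructions the values of the form are taken from a sequence of scalars chosen to avoid finitely many linear relations at each step. This device comes from \cite{BSp, SS}, as does the use of an unbounded family to outgrow the coefficients of a given subspace. The arguments there enumerate each initial segment of the basis in order type $\omega$, which confines them to dimension $\aleph_1$. Our replacement for such an enumeration is the time at which a real enters a slalom (Definition \ref{def: entry}).

Section \ref{sec: prelim} collects the facts we use and puts a failure of the Gross property into a normal form. Section \ref{sec: large} reduces the construction of a Gross space to that of a colouring of pairs, and produces the colouring in dimension $\bb$. Section \ref{sec: small} deals with dimension $\aleph_1$. In Section \ref{sec: main} we deduce Theorem \ref{thm: main}, give applications to the stick principle and to nilpotent groups, and list some remaining problems.

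\section{Preliminaries on Gross spaces and slaloms}\label{sec: prelim}

Unless stated otherwise, $F$ is a countably infinite field. We write it as an increasing union $F=\bigcup_{n<\omega}F_n$ of finite sets with $0\in F_0$. For a cardinal $\lambda$, let $E_\lambda$ be the $F$-vector space with basis $(e_\alpha:\alpha<\lambda)$. The support of $u\in E_\lambda$ with respect to this basis is denoted by $\supp(u)$.

\begin{defn}\label{def: form}
Let $c(\alpha,\beta)\in F$ be given for all $\alpha<\beta<\lambda$. Then $\Phi_c$ is the symmetric bilinear form on $E_\lambda$ with $\Phi_c(e_\alpha,e_\alpha)=0$ and $\Phi_c(e_\alpha,e_\beta)=c(\alpha,\beta)$ for $\alpha<\beta$.
\end{defn}

The next lemma is standard (compare \cite[Section 2]{SS}).

\begin{lemma}\label{lem: normal form}
Let $\lambda$ be regular and uncountable, and suppose that $(E_\lambda,\Phi_c)$ is not a Gross space. Then there are
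\begin{enumerate}
\item an ordinal $\delta<\lambda$ and an infinite-dimensional subspace $U$ of the span of $\{e_\alpha:\alpha<\delta\}$,
\item an integer $k\geq1$ and non-zero scalars $t_0,\dots,t_{k-1}$,
\item pairwise distinct ordinals $\beta_{\xi,i}$ with $\delta<\beta_{\xi,i}<\lambda$, for $\xi<\lambda$ and $i<k$,
\end{enumerate}
such that $w_\xi:=\sum_{i<k}t_ie_{\beta_{\xi,i}}$ belongs to $U^\perp$ for every $\xi<\lambda$.
\end{lemma}

\begin{proof}
Take an infinite-dimensional $U$ with $\dim U^\perp=\lambda$. Shrinking $U$, we may assume that its dimension is countable, which gives $\delta$. For $\gamma<\lambda$, the vectors supported above $\gamma$ form a subspace of codimension less than $\lambda$, so one of them is a non-zero element of $U^\perp$. We can therefore choose recursively $\lambda$ non-zero vectors in $U^\perp$ with pairwise disjoint supports above $\delta$. As $F$ is countable, $\lambda$ of them have the same sequence of non-zero coefficients.
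\end{proof}

We will also use that an infinite-dimensional subspace contains a non-zero vector whose support avoids any given finite set.

\begin{remark}\label{rem: alternating}
In our constructions $\Phi_c(u,w)$ is evaluated only when $\supp(u)$ lies entirely below $\supp(w)$. Hence they apply without change to the alternating form determined by $c$. Moreover, the radical of a Gross space has smaller dimension than the space, and factoring it out gives a non-degenerate Gross space of the same dimension.
\end{remark}

We write $f\le^*g$ if $f(n)\le g(n)$ for all but finitely many $n$. As usual, $\bb$ and $\dd$ are the least sizes of an unbounded and of a cofinal subset of $(\omega^\omega,\le^*)$, and $\addN$ is the additivity of Lebesgue measure. The cardinal $\bb$ is regular, and there is a $\le^*$-increasing unbounded sequence of length $\bb$ consisting of increasing functions. If $\bb=\dd$, this sequence can be chosen cofinal. See \cite{Bl2} for all of this.

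\begin{defn}
Let $H\in\omega^\omega$ and let $D\subseteq\omega$ be infinite. An \emph{$H$-slalom on $D$} is a sequence $(S_n:n\in D)$ of sets with $|S_n|\le H(n)$. If $H(n)=n$, we simply call it a \emph{slalom}. It \emph{captures} a function $f$ with domain $\omega$ if $f(n)\in S_n$ for all but finitely many $n\in D$. It captures a set of functions if it captures each of its members.
\end{defn}

The Specker--Eda number $\se$ was defined in \cite{Bl} in terms of subgroups of $\mathbb{Z}^\omega$. We need only the following description of it.

\begin{fact}[Brendle and Shelah {\cite[Theorem B, its Corollary, and Lemma 2.5]{BS}}]\label{fac: se}
The cardinal $\se$ is the least size of a subset of $\omega^\omega$ which is not captured by any slalom on any infinite set. It satisfies $\aleph_1\le\addN\le\se\le\bb$.
\end{fact}

\begin{fact}[Bartoszy\'nski \cite{Ba}, see also {\cite[Section 5]{Bl2}}]\label{fac: addN}
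Every subset of $\omega^\omega$ of size less than $\addN$ is captured by a slalom on $\omega$.
\end{fact}

Clearly both facts apply to functions with values in any fixed countable set. Finally, we recall the sequence behind the usual construction of an Aronszajn tree.

\begin{fact}[see {\cite[proof of Theorem II.5.9]{Ku}}]\label{fac: coherent}
There are injections $\rho_\beta:\beta\to\omega$, for $\beta<\omega_1$, such that whenever $\delta<\beta$, the functions $\rho_\delta$ and $\rho_\beta\res\delta$ differ at only finitely many points.
\end{fact}

\section{Gross spaces of dimension $\bb$}\label{sec: large}

We first isolate a combinatorial property which does not mention the field.

\begin{defn}\label{def: steep}
Let $\lambda$ be regular and uncountable. A colouring $L(\alpha,\beta)\in\omega$ of the pairs $\alpha<\beta<\lambda$ is \emph{steep} if the following holds. For every countably infinite $A\subseteq\lambda$ and every $h:A\to\omega$, all sufficiently large $\beta<\lambda$ satisfy
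$$L(\alpha,\beta)>h(\alpha)\quad\text{for infinitely many }\alpha\in A.$$
\end{defn}

\begin{prop}\label{prop: steep to Gross}
Let $\lambda\le2^{\aleph_0}$ be regular and uncountable. If there is a steep colouring on $\lambda$, then there is a Gross space of dimension $\lambda$ over $F$.
\end{prop}

\begin{proof}
Let $L$ be steep, and fix pairwise distinct $x_\alpha\in2^\omega$ for $\alpha<\lambda$. Let $\Sigma_n$ be the finite set of pairs of binary strings of length $n$. Order $\Sigma=\bigcup_n\Sigma_n$ in type $\omega$, with the elements of $\Sigma_n$ preceding those of $\Sigma_{n+1}$. Choose $a_\sigma\in F$ by recursion on $\sigma\in\Sigma$ so that, for $\sigma\in\Sigma_n$,
\begin{equation}\label{eq: generic}
s\,a_\sigma+\sum_{\tau<\sigma}s_\tau a_\tau\neq0\quad\text{whenever }s\in F_n\setminus\{0\}\text{ and all }s_\tau\in F_n.
\end{equation}
This excludes finitely many values of $a_\sigma$, so it is possible as $F$ is infinite. For $\alpha<\beta<\lambda$ put
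$$\sigma(\alpha,\beta)=\big(x_\alpha\res L(\alpha,\beta),\ x_\beta\res L(\alpha,\beta)\big),\qquad c(\alpha,\beta)=a_{\sigma(\alpha,\beta)}.$$

Suppose that $(E_\lambda,\Phi_c)$ is not a Gross space, and take $\delta$, $U$, $k$, $t_i$, $\beta_{\xi,i}$ and $w_\xi$ from Lemma \ref{lem: normal form}. Choose non-zero vectors $u_j\in U$, for $j<\omega$, with pairwise disjoint supports $I_j$. Write $u_j=\sum_{\alpha\in I_j}s_\alpha e_\alpha$ and pick $\alpha_j\in I_j$. Let $h(\alpha_j)\geq j$ be an integer so large that
\begin{enumerate}
\item[(a)] the strings $x_\alpha\res h(\alpha_j)$, for $\alpha\in I_j$, are pairwise distinct;
\item[(b)] $F_{h(\alpha_j)}$ contains $\sum_{(\alpha,i)\in Z}s_\alpha t_i$ for every $Z\subseteq I_j\times k$.
\end{enumerate}
The function $h$ does not depend on $\xi$, and the ordinals $\beta_{\xi,0}$ are unbounded in $\lambda$. By steepness we can thus fix $\xi$ such that $L(\alpha_j,\beta_{\xi,0})>h(\alpha_j)$ for infinitely many $j$. Fix such a $j$ which is so large that the strings $x_{\beta_{\xi,i}}\res j$, for $i<k$, are pairwise distinct. We have
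$$0=\Phi_c(u_j,w_\xi)=\sum_{\alpha\in I_j}\sum_{i<k}s_\alpha t_i\,a_{\sigma(\alpha,\beta_{\xi,i})}.$$

Let $\sigma$ be the largest index occurring in this sum, say $\sigma\in\Sigma_n$. Then $n\geq L(\alpha_j,\beta_{\xi,0})>h(\alpha_j)\geq j$. By (a) and the choice of $j$, there is exactly one pair $(\alpha,i)\in I_j\times k$ with $\sigma(\alpha,\beta_{\xi,i})=\sigma$. After collecting terms, $a_\sigma$ therefore has the non-zero coefficient $s_\alpha t_i$, and by (b) all coefficients lie in $F_n$. This contradicts \eqref{eq: generic}.
\end{proof}

The colouring will be read off from slaloms.

\begin{defn}\label{def: entry}
Let $(x_\alpha:\alpha<\beta)$ be a sequence in $2^\omega$ and let $d\in\omega^\omega$. Suppose that a slalom $(S_n:n\in D)$ captures the function $n\mapsto x_\alpha\res d(n)$ for each $\alpha<\beta$. The \emph{entry time} $\tau(\alpha)$ is the least $m$ such that $x_\alpha\res d(n)\in S_n$ for all $n\in D$ with $n\geq m$.
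\end{defn}

An uncountable set has uncountably many points with the same entry time. Nevertheless, entry times are large on any countable set whose points are separated early enough by $d$.

\begin{lemma}\label{lem: late entry}
In the setting of Definition \ref{def: entry}, let $n\in D$ and $\alpha_0,\dots,\alpha_n<\beta$. If the strings $x_{\alpha_j}\res d(n)$ are pairwise distinct, then $\tau(\alpha_j)>n$ for some $j\le n$.
\end{lemma}

\begin{proof}
There are $n+1$ such strings and $|S_n|\le n$, so one of them is not in $S_n$.
\end{proof}

\begin{theorem}\label{thm: large}
Assume that $\se=\dd$ or that $\addN=\bb$. Then there is a steep colouring on $\bb$. Consequently there is a Gross space of dimension $\bb$ over every countably infinite field.
\end{theorem}

\begin{proof}
Note that $\se=\dd$ implies $\se=\bb=\dd$. Let $(d_\beta:\beta<\bb)$ be a $\le^*$-increasing unbounded sequence of increasing functions, chosen to be cofinal in the case $\se=\dd$. Fix pairwise distinct $x_\alpha\in2^\omega$ for $\alpha<\bb$.

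For each $\beta<\bb$, choose a slalom on an infinite set $D_\beta$ which captures all the functions $n\mapsto x_\alpha\res d_\beta(n)$ with $\alpha<\beta$. If $\se=\dd$, we use Fact \ref{fac: se}. Otherwise we use Fact \ref{fac: addN}, and take $D_\beta=\omega$. In both cases we have:
\begin{itemize}
\item[$(*)$] for every $g\in\omega^\omega$ and all sufficiently large $\beta<\bb$, there are infinitely many $n\in D_\beta$ with $d_\beta(n)\geq g(n)$.
\end{itemize}
Indeed, in the first case $g\le^*d_\beta$ for all large $\beta$. In the second case $d_\beta\not\le^*g$ for all large $\beta$, and $D_\beta=\omega$.

Let $\tau_\beta:\beta\to\omega$ be the entry time function of the $\beta$-th slalom, and define
$$L(\alpha,\beta)=d_\beta(\tau_\beta(\alpha)).$$
To see that $L$ is steep, let $A=\{\alpha_j:j<\omega\}$ be enumerated without repetitions, and let $h:A\to\omega$. Choose $g(n)$ greater than $h(\alpha_0),\dots,h(\alpha_n)$, and so large that the strings $x_{\alpha_j}\res g(n)$, for $j\le n$, are pairwise distinct. Let $\beta>\sup A$ be large enough for $(*)$.

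Consider any $n\in D_\beta$ with $d_\beta(n)\geq g(n)$. By Lemma \ref{lem: late entry} there is some $j=j(n)\le n$ with $\tau_\beta(\alpha_j)>n$. As $d_\beta$ is increasing,
$$L(\alpha_j,\beta)\geq d_\beta(n)\geq g(n)>h(\alpha_j).$$
There are infinitely many such $n$. Each value $j$ equals $j(n)$ for only finitely many of them, since this forces $n<\tau_\beta(\alpha_j)$. Hence $L(\alpha,\beta)>h(\alpha)$ for infinitely many $\alpha\in A$, as required. The last assertion follows by Proposition \ref{prop: steep to Gross}.
\end{proof}

\section{Gross spaces of dimension $\aleph_1$}\label{sec: small}

When $\se=\aleph_1<\bb$, the values of a form on $E_{\omega_1}$ cannot outgrow the coefficients of every subspace, and we need a different argument. We will show that a failure of the Gross property leaves few possibilities for the data attached to the vectors $e_\beta$ involved. Each $e_\beta$ will carry information about all earlier members of a set that no slalom captures, so that few possibilities for uncountably many $\beta$ yield a slalom for the entire set.

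\begin{lemma}\label{lem: bounded set}
Assume $\se=\aleph_1<\bb$, and let $H(m)=(m+1)^3$. There are $g\in\omega^\omega$ and functions $r_\alpha\in\omega^\omega$, for $\alpha<\omega_1$, such that $r_\alpha(m)\le g(m)$ for all $\alpha$ and $m$, and no $H$-slalom on an infinite set captures $\{r_\alpha:\alpha<\omega_1\}$.
\end{lemma}

\begin{proof}
By Fact \ref{fac: se}, take $\{f_\alpha:\alpha<\omega_1\}$ which is not captured by any slalom. If an $H$-slalom $(S_m:m\in D)$ captured all the functions $f_\alpha\circ H$, then placing $S_m$ at position $H(m)$ would give a slalom on $H[D]$ capturing all the $f_\alpha$. So there is no such $H$-slalom. As $\bb>\aleph_1$, there is $g$ with $f_\alpha\circ H\le^*g$ for all $\alpha$. Put $r_\alpha=\min(f_\alpha\circ H,g)$. This is a finite modification of $f_\alpha\circ H$, and finite modifications do not affect capturing.
\end{proof}

\begin{theorem}\label{thm: small}
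There is a Gross space of dimension $\aleph_1$ over $F$ if and only if $\se=\aleph_1$.
\end{theorem}

\begin{proof}
The direction from left to right is known from \cite{Br, BS}, and we recall the argument. Assume $\se>\aleph_1$, and let $\Phi$ be any symmetric form on $E_{\omega_1}$. Partition $\omega$ into intervals $I_n$ with $|I_n|=n+1$. Take a slalom $(S_n:n\in D)$ capturing the functions $n\mapsto(\Phi(e_j,e_\beta):j\in I_n)$ for all $\beta<\omega_1$. We may assume $S_n\subseteq F^{I_n}$. For $n\in D$, the at most $n$ linear functionals given by $S_n$ have a common zero $u_n\neq0$ supported on $I_n$. Each $e_\beta$ is orthogonal to a tail of $(u_n:n\in D)$, and uncountably many are orthogonal to the same tail. So the space is not Gross.

Now assume $\se=\aleph_1$. If $\bb=\aleph_1$, then $\addN=\bb$ and Theorem \ref{thm: large} applies. So assume $\bb>\aleph_1$, and take $g$ and $r_\alpha$ from Lemma \ref{lem: bounded set}. Take $\rho_\beta$ from Fact \ref{fac: coherent}, and fix pairwise distinct $x_\beta\in2^\omega$ for $\beta<\omega_1$. Let $\Sigma_m$ now be the finite set of pairs consisting of a binary string of length $m$ and a subset of $\{0,\dots,g(m)\}$. Define
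$$\sigma_\beta(m)=\Big(x_\beta\res m,\ \{r_\alpha(m):\alpha<\beta,\ \rho_\beta(\alpha)\le m\}\Big)\in\Sigma_m.$$
The second component has at most $m+1$ elements, since $\rho_\beta$ is injective.

We choose scalars $a_{m,\sigma}$, for $\sigma\in\Sigma_m$, by recursion on $m$. Suppose that this has been done below $m$. Let $V_m$ be the finite set of vectors $(v_j:j<m)\in F^m$ in which each $v_j$ is a sum of at most $m$ terms $t\,a_{j,\sigma}$ with $t\in F_m$ and $\sigma\in\Sigma_j$. Any $m+1$ vectors in $F^m$ are linearly dependent. So there is a finite set $\Lambda_m\subseteq F$ such that every sequence of $m+1$ vectors from $V_m$ satisfies a non-trivial linear relation with coefficients in $\Lambda_m$. Let $P_m$ be the finite set of sums of at most $m(m+1)$ products $\mu t$ with $\mu\in\Lambda_m$ and $t\in F_m$. Choosing the $a_{m,\sigma}$ one at a time, and avoiding finitely many values each time, we arrange that
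\begin{equation}\label{eq: generic2}
\sum_{\sigma\in\Sigma_m}p_\sigma a_{m,\sigma}\neq0\quad\text{whenever the }p_\sigma\in P_m\text{ are not all zero.}
\end{equation}
For $\alpha<\beta<\omega_1$ put
$$c(\alpha,\beta)=a_{m,\sigma_\beta(m)},\quad\text{where }m=\rho_\beta(\alpha).$$

Suppose that $(E_{\omega_1},\Phi_c)$ is not a Gross space, and take $\delta$, $U$, $k$, $t_i$, $\beta_{\xi,i}$ and $w_\xi$ from Lemma \ref{lem: normal form}. For each $\xi$ there is an integer $m_*\geq k$ such that
\begin{enumerate}
\item[(a)] $t_0,\dots,t_{k-1}\in F_{m_*}$;
\item[(b)] the strings $x_{\beta_{\xi,i}}\res m_*$, for $i<k$, are pairwise distinct;
\item[(c)] $\rho_{\beta_{\xi,i}}(\alpha)=\rho_\delta(\alpha)$ for all $i<k$ and all $\alpha<\delta$ with $\rho_\delta(\alpha)\geq m_*$.
\end{enumerate}
Passing to an uncountable set of indices, we may assume that one $m_*$ works for all $\xi$. Let $D$ be the set of those $m$ for which there is a non-zero $u\in U$ such that $\rho_\delta[\supp(u)]$ is contained in $[m_*,m]$ and contains $m$. As $\rho_\delta$ is injective and $U$ is infinite-dimensional, $D$ is infinite.

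We claim that for every $m\in D$ the set
$$T_m=\{\sigma_{\beta_{\xi,i}}(m):\xi<\omega_1,\ i<k\}$$
has at most $km$ elements. Suppose not. Each $\xi$ contributes $k$ elements to $T_m$, so we can choose $\xi_0,\dots,\xi_m$ in turn so that each $\xi_l$ contributes an element not contributed by any of $\xi_0,\dots,\xi_{l-1}$. For $l,j\le m$ let
$$v^l_j=\sum_{i<k}t_i\,a_{j,\sigma_{\beta_{\xi_l,i}}(j)}.$$
Take $u\in U$ witnessing $m\in D$. Write $u=\sum_{j\in J}s_je_{\alpha_j}$, where $J\subseteq[m_*,m]$, $\rho_\delta(\alpha_j)=j$, $m\in J$ and $s_m\neq0$. By (c),
\begin{equation}\label{eq: orth}
0=\Phi_c(u,w_{\xi_l})=\sum_{j\in J}s_jv^l_j\quad\text{for all }l\le m.
\end{equation}
By (a), the vectors $(v^l_j:j<m)$ belong to $V_m$. Hence there are $\mu_0,\dots,\mu_m\in\Lambda_m$, not all zero, with $\sum_l\mu_lv^l_j=0$ for all $j<m$. Taking the corresponding combination of the equations \eqref{eq: orth} and dividing by $s_m$, we get
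$$0=\sum_{l\le m}\mu_lv^l_m=\sum_{l\le m}\sum_{i<k}\mu_lt_i\,a_{m,\sigma_{\beta_{\xi_l,i}}(m)}.$$
After collecting terms, all coefficients on the right lie in $P_m$. Let $l$ be maximal with $\mu_l\neq0$, and let $\sigma=\sigma_{\beta_{\xi_l,i}}(m)$ be an element of $T_m$ not contributed by $\xi_0,\dots,\xi_{l-1}$. By (b), no other $i'<k$ gives the same element for $\xi_l$. So the coefficient of $a_{m,\sigma}$ is $\mu_lt_i\neq0$. This contradicts \eqref{eq: generic2} and proves the claim.

For $m\in D$, let $S_m$ be the union of the second components of the elements of $T_m$. Then $|S_m|\le km(m+1)\le(m+1)^3$. Given $\alpha<\omega_1$, choose $\xi$ such that $\beta=\beta_{\xi,0}$ is greater than $\alpha$. By the definition of $\sigma_\beta(m)$, we have $r_\alpha(m)\in S_m$ for every $m\in D$ with $m\geq\rho_\beta(\alpha)$. Thus the $H$-slalom $(S_m:m\in D)$ captures all the $r_\alpha$, contrary to Lemma \ref{lem: bounded set}.
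\end{proof}

\section{Existence of Gross spaces when $\dd\le\aleph_2$}\label{sec: main}

We can now prove Theorem \ref{thm: main}, in a slightly more precise form.

\begin{theorem}\label{thm: precise}
Assume $\dd\le\aleph_2$. Then there is a Gross space over every infinite field. Over a countably infinite field, the least uncountable dimension of a Gross space is $\se$.
\end{theorem}

\begin{proof}
Over an uncountable field there is a Gross space in ZFC, by \cite{GO}. Let $F$ be countably infinite. We have $\aleph_1\le\se\le\bb\le\dd\le\aleph_2$. If $\se=\aleph_1$, then Theorem \ref{thm: small} gives a Gross space of dimension $\aleph_1$. Otherwise $\se=\bb=\dd=\aleph_2$. Then Theorem \ref{thm: large} gives one of dimension $\aleph_2$, and by Theorem \ref{thm: small} there is none of dimension $\aleph_1$.
\end{proof}

Recall that the \emph{stick principle} asserts the existence of $\aleph_1$ infinite subsets of $\omega_1$ such that every uncountable subset of $\omega_1$ contains one of them. It follows from Ostaszewski's principle $\clubsuit$. Shelah's model \cite{Sh} satisfies a version of $\clubsuit$ at $\aleph_2$. The next corollary shows that the same guessing at $\aleph_1$ has the opposite effect, whatever the size of the continuum.

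\begin{cor}\label{cor: stick}
The stick principle implies $\se=\aleph_1$. Hence it implies that there is a Gross space over every infinite field.
\end{cor}

\begin{proof}
Let $(A_i:i<\omega_1)$ witness the stick principle, and suppose that $\se>\aleph_1$. Fix pairwise distinct $x_\alpha\in2^\omega$ for $\alpha<\omega_1$. Choose $g_i(n)$ so large that the strings $x_\alpha\res g_i(n)$, for $\alpha\in A_i$, take at least $n+1$ values. As $\bb>\aleph_1$, there is $d$ with $g_i\le^*d$ for all $i$. By Fact \ref{fac: se}, some slalom captures all the functions $n\mapsto x_\alpha\res d(n)$. By Lemma \ref{lem: late entry}, its entry time function is unbounded on every $A_i$. But this function is constant on an uncountable set, and hence on some $A_i$, a contradiction. The second assertion follows from Theorem \ref{thm: small} and \cite{GO}.
\end{proof}

\begin{cor}\label{cor: necessary}
Suppose that there is no Gross space over some infinite field. Then $\aleph_1<\se<\dd$, $\addN<\bb$, and the stick principle fails. In particular $2^{\aleph_0}\geq\aleph_3$.
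\end{cor}

\begin{proof}
The field is countable by \cite{GO}. Now apply Theorems \ref{thm: large} and \ref{thm: small} and Corollary \ref{cor: stick}.
\end{proof}

Passing from alternating forms to commutator maps gives a statement about groups.

\begin{cor}\label{cor: groups}
Assume $\dd\le\aleph_2$. There is an uncountable torsion-free nilpotent group $G$ of class $2$, with centre isomorphic to $\mathbb{Q}$, such that $|C_G(K)|<|G|$ for every subgroup $K$ of infinite torsion-free rank.
\end{cor}

\begin{proof}
By the proof of Theorem \ref{thm: precise} and Remark \ref{rem: alternating}, there is a $\mathbb{Q}$-vector space $E$ of uncountable dimension with a non-degenerate alternating form $\Phi$ having the Gross property. Let $G=E\times\mathbb{Q}$ with the product
$$(v,s)(w,t)=\big(v+w,\ s+t+\tfrac12\Phi(v,w)\big).$$
Then $(v,s)^n=(nv,ns)$, and the commutator of $(v,s)$ and $(w,t)$ is $(0,\Phi(v,w))$. So $G$ is torsion-free of class $2$, with centre $\{0\}\times\mathbb{Q}$. If $K$ has infinite torsion-free rank, then its image in $E$ spans an infinite-dimensional subspace $U$. The centralizer of $K$ is $U^\perp\times\mathbb{Q}$, whose cardinality is less than $\dim E=|G|$.
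\end{proof}

Our methods use in an essential way that the field is infinite, and they say little once $\aleph_1<\se<\dd$. We end with two questions on these points.

\begin{problem}
Shelah and Spinas \cite[Section 3, Theorem 4]{SS} construct Gross spaces over finite fields from $\operatorname{cof}(\mathcal{M})=\aleph_1$. Does $\se=\operatorname{cof}(\mathcal{M})$ suffice?
\end{problem}

\begin{problem}
Let $\lambda\geq\aleph_2$ be regular. Is the existence of a Gross space of dimension $\lambda$ over a countably infinite field independent of the choice of the field? For $\lambda=\aleph_1$ it is, by Theorem \ref{thm: small}.
\end{problem}

\end{document}
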